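\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title[Smooth semi-Lipschitz functions: a short proof]
{Smooth semi-Lipschitz functions determine a Finsler manifold:\\
a short proof without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daniilidis, Jaramillo and Venegas proved that the convex partially ordered set
$SC^1_{1^-}(\X)$ of smooth semi-Lipschitz functions of constant less than $1$
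determines a bicomplete Finsler manifold $\X$ up to almost isometry and scaling.
We give a short proof of their theorem, based on Jensen's inequality and on the
fact that the Euclidean norm is not differentiable at the origin. The proof
needs no smooth approximation, and it shows that bicompleteness can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Theorems of Banach--Stone type recover a space from a family of real functions
defined on it. For Riemannian manifolds, the model is the theorem of
Myers~\cite{M} and Nakai~\cite{N}, in which the family is the normed algebra of
bounded $C^1$ functions with bounded derivative.

\smallskip

The distance of a Finsler manifold need not be symmetric. This leads to the
\emph{almost isometries} of Javaloyes, Lichtenfelz and Piccione~\cite{JLP},
which preserve $d(x,x')$ up to a term $\phi(x)-\phi(x')$. Cabello S\'anchez and
Jaramillo~\cite{CJ} described the almost isometries of bicomplete quasi-metric
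spaces through lattices of semi-Lipschitz functions. The smooth counterpart is
due to Daniilidis, Jaramillo and Venegas \cite[Theorem~3.1]{DJV}. If $\X$ and
$\Y$ are connected, second countable, bicomplete Finsler manifolds, then every
bijection $T:SC^1_{1^-}(\Y)\to SC^1_{1^-}(\X)$ that preserves convex
combinations, and preserves order in both directions, has the form
\[
Tf=c\cdot(f\circ\tau)+\phi,
\]
where $\tau$ is a diffeomorphism and, up to the factor $c$, an almost isometry.

\smallskip

The proof in \cite{DJV} follows the method of \cite{CC,CC11}. It encodes regular
open sets and local inequalities in terms of the order, and applies
\cite[Lemma~6]{CC11} to obtain a homeomorphism between dense subsets. This map is
shown to be isometric by a one-sided version of the smooth approximation theorem
of \cite{GJR}, and is then extended by completeness. The later papers
\cite{V,DCJV} obtain theorems of Banach--Stone type from the multiplicative
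structure of semi-Lipschitz functions. We know of no other proof of the theorem
of \cite{DJV}.

\smallskip

Here we construct $\tau$ directly at every point, and none of these tools is
needed. The argument has three parts.
\begin{itemize}
\item We write $T=\phi+cL$, where $L$ is a linear order isomorphism with $L1=1$.
Jensen's inequality for $L$ and for $L^{-1}$ gives
$L(\theta\circ f)=\theta\circ Lf$ for a large class of functions $\theta$.
\smallskip
\item Let $p\ge0$ vanish only at $y\in\Y$ and be the square of a Euclidean norm
near $y$. If $Lp$ had no zero, then $\sqrt{Lp}$ would be of class $C^1$, and hence
so would $\sqrt p$, which is false. A zero of $Lp$ is the point $\tau^{-1}(y)$.
\smallskip
\item Differentiating $Tf=c\cdot(f\circ\tau)+\phi$ and taking the supremum over
$f$ gives $F_\X=c\,\tau^*F_\Y+d\phi$. The metric statements follow by integration.
\end{itemize}
Neither bicompleteness nor second countability is used. Beyond textbook facts,
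the only result quoted in the proof is the Riemannian Myers--Steenrod theorem,
which serves to improve the regularity of $\tau$ from $C^1$ to $C^\infty$.

\smallskip

Several ingredients have known sources. The two-sided use of Jensen's inequality
is a commutative form of Kadison's proof~\cite{K} that unital order isomorphisms
of $C^*$-algebras preserve squares. Points are located through zeros of
nonnegative functions in the work of Leung and Li~\cite{LL} on linear order
isomorphisms. There the zeros are supplied by compactness, so in general they lie
in a compactification, and further hypotheses are needed to bring them back to
the space. Our treatment of constant functions follows the idea of \cite{DJV}.
The passage to $C^\infty$ regularity is that of \cite[Lemma~3.1]{JLP}, carried
out with the Binet--Legendre metric as in \cite{MT12,MT17}. The step that we have
not found in the literature is the square root argument of
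Proposition~\ref{points}, which takes the place of compactness and completeness.

\subsection{Organization of the paper}
Section~\ref{prelim} fixes the notation and proves three calculus lemmas.
Section~\ref{main} contains the theorem, its proof and a corollary.

\section{Preliminaries}\label{prelim}

\subsection{Quasi-metric spaces}
A \emph{quasi-metric} on a set $X$ is a function $d:X\times X\to[0,\infty)$ that
satisfies the triangle inequality and for which $d(x,x')=d(x',x)=0$ holds exactly
when $x=x'$.

\begin{definition}[Almost isometries]
A bijection $\tau:(X,d_X)\to(Y,d_Y)$ is an \emph{isometry} if it preserves
distances, and an \emph{almost isometry} if it preserves the quantity
$d(x_1,x_2)+d(x_2,x_3)-d(x_1,x_3)$ for all triples of points. An almost isometry
is \emph{strict} if there is $C\geq1$ such that
$C^{-1}d_X(x,x')\le d_Y(\tau(x),\tau(x'))\le C\,d_X(x,x')$ for all $x,x'\in X$.
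\end{definition}

\begin{definition}[Semi-Lipschitz functions]
A function $f:X\to\R$ is \emph{semi-Lipschitz} if for some $\lambda\ge0$ we have
$f(x')-f(x)\le\lambda\,d(x,x')$ for all $x,x'\in X$. The least such $\lambda$ is
denoted by $\|f|_S$.
\end{definition}

\subsection{Finsler manifolds}
All manifolds are connected, Hausdorff, finite-dimensional, of class $C^\infty$
and without boundary. A \emph{Finsler structure} on $\X$ is a continuous function
$F=F_\X:T\X\to[0,\infty)$ that is $C^\infty$ off the zero section and is a
Minkowski norm on each tangent space \cite{BCS}. Of the last property we use only
that $F$ is positively homogeneous, subadditive, and positive on nonzero vectors.
In particular, over a compact subset of a chart, $F$ lies between two positive
multiples of the Euclidean norm. The \emph{Finsler distance} $d_\X(x,x')$ is the
infimum of the lengths $\ell_\X(\gamma)=\int F(\dot\gamma)\,dt$ of the piecewise
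$C^1$ paths $\gamma$ from $x$ to $x'$. It is a quasi-metric.

We shall use the following classical result; see \cite{MS} or
\cite[Chapter~IV, Theorem~3.10]{KN}.

\begin{theorem}[Myers--Steenrod]\label{MS}
A distance-preserving bijection between connected $C^\infty$ Riemannian manifolds
is a $C^\infty$ diffeomorphism.
\end{theorem}

\subsection{Smooth semi-Lipschitz functions}

\begin{definition}[The convex set $K(\X)$ and its span]
For a Finsler manifold $\X$, put
\[
K(\X):=SC^1_{1^-}(\X)=\{f\in C^1(\X):\ \|f|_S<1\},
\]
and let $E(\X)$ be the vector space of differences of two semi-Lipschitz
functions of class $C^1$. Both are ordered pointwise. A bijection
$T:K(\Y)\to K(\X)$ is an \emph{isomorphism of convex partially ordered sets} if it
preserves convex combinations and $f\le g\iff Tf\le Tg$.
\end{definition}

The set $K(\X)$ is convex and contains the constants. Every element of $E(\X)$
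can be written as $t(f-g)$ with $f,g\in K(\X)$, for any sufficiently large $t>0$.
Below, differentials are regarded as functions on $T\X$.

\begin{lemma}[Infinitesimal criterion]\label{crit}
Let $f\in C^1(\X)$ and $\lambda\ge0$. Then $\|f|_S\le\lambda$ if and only if
$df\le\lambda F$.
\end{lemma}

\begin{proof}
If $df\le\lambda F$, integrate along paths. If $\|f|_S\le\lambda$ and $\gamma$ is
a $C^1$ path, then $f(\gamma(t))-f(\gamma(0))\le\lambda\int_0^tF(\dot\gamma)\,ds$.
Divide by $t$ and let $t\downarrow0$.
\end{proof}

Thus $E(\X)$ contains every $C^1$ function that is constant outside a compact
set. In particular, it separates the points of $\X$.

\begin{lemma}[Composition]\label{comp}
If $f\in E(\X)$ and $\theta\in C^1(\R)$ has bounded derivative, then
$\theta\circ f\in E(\X)$.
\end{lemma}

\begin{proof}
Write $f=g-h$ with $g,h$ semi-Lipschitz of class $C^1$, and let $|\theta'|\le m$.
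Then
\[
d\big(\theta\circ f+m(g+h)\big)=(m+\theta'\circ f)\,dg+(m-\theta'\circ f)\,dh
\le 2m\,(\|g|_S+\|h|_S)\,F .
\]
So both $\theta\circ f+m(g+h)$ and $m(g+h)$ are semi-Lipschitz.
\end{proof}

\begin{lemma}[Recovery of the Finsler structure]\label{sup}
For every $v\in T\X$ we have $F(v)=\sup\{df(v):f\in K(\X)\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{crit} gives the inequality $\ge$. Let $v\in T_x\X$ and
$0<\lambda<\mu<1$. By the Hahn--Banach theorem, there is a linear form $\xi\le F$
on $T_x\X$ with $\xi(v)=F(v)$. Take $u\in C^\infty(\X)$ with $u(x)=0$ and
$du_x=\lambda\xi$. By continuity, $du\le\mu F$ over an open neighborhood $W$ of
$x$. Take $\chi\in C_c^\infty(W)$ with $0\le\chi\le1$ and $\chi(x)=1$, and $C>0$
with $|d\chi|\le CF$. The function $f=\eps\chi\arctan(u/\eps)$ satisfies
\[
df=\frac{\chi}{1+(u/\eps)^2}\,du+\eps\arctan(u/\eps)\,d\chi\le(\mu+2C\eps)F .
\]
Hence $f\in K(\X)$ for small $\eps>0$, and $df(v)=\lambda F(v)$. Let
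$\lambda\uparrow1$.
\end{proof}

\section{Main result}\label{main}

The following is \cite[Theorem~3.1]{DJV}, with the hypotheses of bicompleteness
and second countability removed.

\begin{theorem}[Main result]\label{teo}
Let $\X$ and $\Y$ be connected Finsler manifolds, and let
$T:SC^1_{1^-}(\Y)\to SC^1_{1^-}(\X)$ be an isomorphism of convex partially
ordered sets. Then there are $\alpha>0$, a quasi-metric $d'_\X$ on $\X$ and a
bijection $\tau:\X\to\Y$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The identity $(\X,d_\X)\to(\X,d'_\X)$ is an almost isometry.
\item The map $\tau:(\X,\alpha\,d'_\X)\to(\Y,d_\Y)$ is an isometry.
\item The map $\tau$ is a $C^\infty$ diffeomorphism.
\item $Tf=c\cdot(f\circ\tau)+\phi$ for all $f\in SC^1_{1^-}(\Y)$, where
$c=\alpha^{-1}$ and $\phi=T0$. The function $\phi$ is $C^\infty$, and
$\|\phi|_S<1$.
\end{enumerate}
\end{theorem}

We fix such a map $T$ and put $\phi=T0\in K(\X)$. The proof is completed in
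Subsection~\ref{ss-proof}.

\subsection{The linear part of the isomorphism}

\begin{proposition}[Linearization]\label{lin}
There are $c>0$ and a linear bijection $L:E(\Y)\to E(\X)$ such that $L1=1$,
$\ u\ge0\iff Lu\ge0$, and
\begin{equation}\label{eq:lin}
Tf=\phi+c\,Lf\qquad\text{for all }f\in K(\Y).
\end{equation}
\end{proposition}

\begin{proof}
For $u=t(f-g)$ with $t>0$ and $f,g\in K(\Y)$, set $Au=t(Tf-Tg)$. This is well
defined: if also $u=s(f'-g')$, apply $T$ to both sides of
$\frac{tf+sg'}{t+s}=\frac{tg+sf'}{t+s}$. The map $A:E(\Y)\to E(\X)$ is clearly
homogeneous, and it is additive because $T$ preserves midpoints. It is onto
because $T$ is. Moreover $u\ge0\iff Au\ge0$, so $A$ is injective. By definition,
$Tf=\phi+Af$ on $K(\Y)$.

Every constant $t\in\R$ belongs to $K(\Y)$, so $d\phi+t\,d(A1)\le F_\X$ for all
$t\in\R$. This forces $d(A1)=0$. Hence $A1$ is a constant $c$, and $c>0$ since
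$A$ is positive and injective. Take $L=A/c$.
\end{proof}

Since $T^{-1}g=T^{-1}0+c^{-1}L^{-1}g$, everything proved below for $L$ also holds
for $L^{-1}$. Note that $\dim E(\X)=1$ exactly when $\X$ is a point. So if one of
the manifolds is a point, then so is the other, and Theorem~\ref{teo} reduces to
\eqref{eq:lin}. From now on both have positive dimension.

\begin{proposition}[Functional calculus]\label{jensen}
Let $\theta\in C^2(\R)$ satisfy $\int_\R|\theta''|<\infty$. Then
\[
L(\theta\circ f)=\theta\circ Lf\qquad\text{for all }f\in E(\Y).
\]
\end{proposition}

\begin{proof}
Since $\theta'$ is bounded, Lemma~\ref{comp} shows that $\theta\circ f\in E(\Y)$
and $\theta\circ Lf\in E(\X)$. Splitting $\theta''$ into its positive and negative
parts, we may assume that $\theta$ is convex. Then
$\theta\circ f\ge\theta(t)+\theta'(t)(f-t)$ for every $t\in\R$. Apply $L$,
evaluate at $x\in\X$, and take $t=Lf(x)$. This gives
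$L(\theta\circ f)\ge\theta\circ Lf$. The same inequality for $L^{-1}$ and the
function $Lf$ reads $L^{-1}(\theta\circ Lf)\ge\theta\circ f$, and applying $L$ to
it gives the reverse inequality.
\end{proof}

\subsection{Point evaluations}

\begin{proposition}[Correspondence of points]\label{points}
For every $y\in\Y$ there is $x\in\X$ such that $Lf(x)=f(y)$ for all $f\in E(\Y)$.
\end{proposition}

\begin{proof}
Take coordinates $z$ centered at $y$, and a smooth function $0\le\chi\le1$ that
has compact support in the chart and equals $1$ near $y$. Put
\[
\rho=\delta\,\big(\chi|z|+1-\chi\big),\qquad p=\rho^2 .
\]
On $\Y\setminus\{y\}$ the function $\rho$ is smooth and positive. Its differential
there is bounded in coordinates and vanishes outside the support of $\chi$. We can
therefore fix $\delta>0$ so that $d\rho\le\frac12F_\Y$ over $\Y\setminus\{y\}$.
The function $p$ is smooth on all of $\Y$ and constant outside a compact set. So
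$p\in E(\Y)$, and $Lp\ge0$.

\smallskip
\emph{The function $Lp$ has a zero.} For $\eps>0$ let $q_\eps=\sqrt{p+\eps^2}$.
This function is smooth, its differential vanishes at $y$, and elsewhere
$dq_\eps=(\rho/q_\eps)\,d\rho\le\frac12F_\Y$. Hence $q_\eps\in K(\Y)$. The function
$t\mapsto\sqrt{t+\eps^2}$ on $[0,\infty)$ extends to a $C^2$ function on $\R$ with
integrable second derivative. So Proposition~\ref{jensen} gives
$Lq_\eps=\sqrt{Lp+\eps^2}$. With $r=\sqrt{Lp}$, it follows that
\begin{equation}\label{eq:squeeze}
r\le Lq_\eps\le r+\eps .
\end{equation}
Thus $\phi+cr$ is the uniform limit of the functions $Tq_\eps\in K(\X)$, and so it
is semi-Lipschitz.

Suppose that $Lp>0$ everywhere. Then $r$ is of class $C^1$, and therefore
$r=c^{-1}\big((\phi+cr)-\phi\big)$ belongs to $E(\X)$. Apply $L^{-1}$ to
\eqref{eq:squeeze} and let $\eps\downarrow0$. We obtain $L^{-1}r=\rho$, so $\rho$
is of class $C^1$. This is false, because $\rho=\delta|z|$ near $y$.

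\smallskip
\emph{Any zero $x$ of $Lp$ has the required property.} Suppose that
$Lf(x)\ne f(y)$ for some $f\in E(\Y)$. Choose $\theta\in C_c^\infty(\R)$ that
vanishes near $f(y)$ and satisfies $\theta(Lf(x))=1$. Then $\theta\circ f$ is
bounded and vanishes on an open neighborhood of $y$. Outside that neighborhood,
$p$ is bounded below by a positive constant. Hence $\theta\circ f\le Cp$ for some
$C>0$, and Proposition~\ref{jensen} yields the contradiction
\[
1=\theta(Lf(x))=L(\theta\circ f)(x)\le C\,Lp(x)=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{teo}}\label{ss-proof}
\emph{Step 1: the map $\tau$.} Proposition~\ref{points}, applied to $L$ and to
$L^{-1}$, gives maps $\sigma:\Y\to\X$ and $\tau:\X\to\Y$ with
\[
(Lf)\circ\sigma=f,\qquad Lf=f\circ\tau\qquad\text{for all }f\in E(\Y).
\]
Since $E(\X)$ and $E(\Y)$ separate points, $\sigma=\tau^{-1}$. By \eqref{eq:lin},
\begin{equation}\label{eq:rep}
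Tf=c\cdot(f\circ\tau)+\phi\qquad\text{for all }f\in K(\Y).
\end{equation}
For each $f\in C_c^\infty(\Y)$, the function $f\circ\tau=Lf$ is of class $C^1$.
The sets $\{f\ne0\}$ form a basis of the topology of $\Y$, so $\tau$ is continuous.
Taking for $f$ cut-off coordinate functions, we see that $\tau$ is $C^1$. The same
holds for $\sigma$, so $\tau$ is a $C^1$ diffeomorphism.

\smallskip
\emph{Step 2: distances.} Differentiate \eqref{eq:rep} along $v\in T\X$ and take
the supremum over $f\in K(\Y)$. As $T$ is onto $K(\X)$, Lemma~\ref{sup}, used on
both manifolds, gives
\begin{equation}\label{eq:F}
F_\X(v)=c\,F_\Y(d\tau(v))+d\phi(v).
\end{equation}
Hence $\ell_\X(\gamma)=c\,\ell_\Y(\tau\circ\gamma)+\phi(x')-\phi(x)$ for every
piecewise $C^1$ path $\gamma$ from $x$ to $x'$. Composition with $\tau$ maps these
paths onto the piecewise $C^1$ paths from $\tau(x)$ to $\tau(x')$. Taking infima,
we get
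\begin{equation}\label{eq:d}
d'_\X(x,x'):=d_\X(x,x')+\phi(x)-\phi(x')=c\,d_\Y(\tau(x),\tau(x')).
\end{equation}
The right-hand side shows that $d'_\X$ is a quasi-metric and that (ii) holds with
$\alpha=c^{-1}$. The terms in $\phi$ cancel in
$d'_\X(x_1,x_2)+d'_\X(x_2,x_3)-d'_\X(x_1,x_3)$, which proves (i).

\smallskip
\emph{Step 3: smoothness.} Consider the norms $N_\X(v)=F_\X(v)+F_\X(-v)$ and
$N_\Y(w)=c\,(F_\Y(w)+F_\Y(-w))$. By \eqref{eq:F}, $N_\X=N_\Y\circ d\tau$. On either
manifold, let $B_x$ be the unit ball of $N$ in the tangent space at $x$, and
define an inner product on the cotangent space by
\[
g^*_x(\xi,\eta)=\frac1{\operatorname{vol}B_x}\int_{B_x}\xi(v)\eta(v)\,dv
=\frac{n}{n+2}\cdot
\frac{\int_{S^{n-1}}\xi(u)\eta(u)\,N(x,u)^{-n-2}\,du}
     {\int_{S^{n-1}}N(x,u)^{-n}\,du}.
\]
Here $n$ is the dimension, and the last expression is computed in a chart using
polar coordinates. It shows that $g^*$ is $C^\infty$, so its dual $g$ is a
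$C^\infty$ Riemannian metric (the Binet--Legendre metric of $N$). The first
expression does not depend on the choice of Lebesgue measure, and $d\tau$ maps
$B_x$ linearly onto $B_{\tau(x)}$. Hence $\tau^*g_\Y=g_\X$. So $\tau$ preserves
the Riemannian distances, and (iii) follows from Theorem~\ref{MS}.

Finally, evaluating \eqref{eq:F} on coordinate vector fields, which never vanish,
shows that the partial derivatives of $\phi$ are $C^\infty$. Together with
\eqref{eq:rep} and $\phi\in K(\X)$, this proves (iv).\hfill\qed

\subsection{Strict almost isometries of incomplete manifolds}
The characterization of strict almost isometries in \cite{DJV} now extends to all
connected Finsler manifolds.

\begin{corollary}[Characterization of strict almost isometries]
There is a strict almost isometry between two connected Finsler manifolds $\X$
and $\Y$ if and only if there is an isomorphism of convex partially ordered sets
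$T:SC^1_{1^-}(\Y)\to SC^1_{1^-}(\X)$ with $T1-T0=1$.
\end{corollary}

\begin{proof}
Given such a $T$, we have $c=1$. By \eqref{eq:d}, $\tau$ is an almost isometry and
\[
d_\Y(\tau(x),\tau(x'))\ge(1-\|\phi|_S)\,d_\X(x,x').
\]
The same estimate for $T^{-1}$ and $\tau^{-1}$ shows that $\tau$ is strict. The
converse is proved in \cite[Section~2.3]{DJV} without any completeness assumption:
a strict almost isometry $\tau$ induces an isomorphism of the form
$f\mapsto f\circ\tau+\phi$.
\end{proof}

\begin{remark}[The role of differentiability]
Completeness cannot be dropped from the nonsmooth theorem of \cite{CJ}, since
restriction identifies the $1$-Lipschitz functions on $\R^2$ with those on
$\R^2\setminus\{0\}$. Functions of class $C^1$ do detect the missing point:
$|z|$ is smooth on the punctured plane but not on the plane.
Proposition~\ref{points} rests on this observation.
\end{remark}

\end{document}
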